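\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathcal{D}_{\mathrm{sg}}}
\newcommand{\Kd}{\mathrm{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tA}{\widetilde{\mathscr{A}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
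\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}

\title[Categorification for polarised principal coefficients]{A direct proof of Pressland's categorification theorem for polarised principal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pressland showed that the cluster algebra of an acyclic quiver with polarised principal coefficients is categorified by the Gorenstein projective modules over an explicit finite-dimensional algebra $B$. We give a short proof of this theorem. A basis of paths yields one exact sequence, from which we read off both that $B$ is Iwanaga--Gorenstein and an equivalence from the cluster category to the singularity category of $B$. The arrows at frozen vertices then mutate correctly because the simple $B$-modules are rigid in that category. The proof needs no internally Calabi--Yau algebras, Higgs categories, recognition theorems or mutations of potentials.
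\end{abstract}
\maketitle

\section{Introduction}

The cluster category $\cC_Q$ of a finite acyclic quiver $Q$, introduced by Buan--Marsh--Reineke--Reiten--Todorov \cite{BMRRT}, models the cluster algebra of $Q$ without frozen variables. To model frozen variables too, one looks for a Frobenius category with stable category $\cC_Q$, whose indecomposable projective objects play the part of these variables.

Pressland \cite{P} found such a category for the cluster algebra $\tA_Q$ with \emph{polarised principal coefficients}. The initial seed of $\tA_Q$ is obtained from $Q$ by attaching to each vertex $i$ two frozen vertices and two arrows $i^-\to i\to i^+$. Its variables are written $x_i$ and $x_i^\pm$, and the frozen ones count as cluster variables. Following \cite{P}, we call a Frobenius category a \emph{Frobenius cluster category} if it is Krull--Schmidt and stably $2$-Calabi--Yau, it has a cluster-tilting object, and the endomorphism algebras of all such objects have global dimension at most $3$. Our purpose is to give a simpler proof of the main result of \cite{P}.

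\begin{mainthm}[{Pressland \cite[Thm.~1]{P}}]
\label{t:main}
For every acyclic quiver $Q$, the category $\cE_Q$ of Definition~\ref{d:A} has the following properties.
\begin{enumerate}
\item\label{m:fcc} It is a Hom-finite Frobenius cluster category.
\item\label{m:stable} Its stable category is triangle equivalent to $\cC_Q$.
\item\label{m:vars} It has a Fu--Keller cluster character which maps the isomorphism classes of indecomposable rigid objects bijectively to the cluster variables of $\tA_Q$.
\item\label{m:seeds} The induced map from isomorphism classes of cluster-tilting objects to seeds of $\tA_Q$ is a bijection and commutes with mutation. If arrows between frozen vertices are ignored, the ice quiver of each seed is that of the endomorphism algebra of the corresponding object.
\end{enumerate}
\end{mainthm}

Here $\cE_Q$ is the category of Gorenstein projective modules over an algebra $B=eAe$, where $A$ is given by a quiver with relations. The proof in \cite{P} has four stages. First, $A$ is shown to be bimodule internally $3$-Calabi--Yau. Second, the theory of such algebras \cite{P17} shows that $\cE_Q$ is a stably $2$-Calabi--Yau Frobenius category with a cluster-tilting object. Third, Keller--Reiten's recognition theorem \cite{KR} identifies the stable category. Fourth, the quivers of the other cluster-tilting objects are controlled using the mutation theory of frozen Jacobian algebras and its corrigendum \cite{P20}. Wu's Higgs categories \cite{Wu} give another route through the middle two stages, by way of relative Calabi--Yau structures on dg algebras.

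We use none of these results. The relations of $A$ have just one overlap for each vertex of $Q$, so a basis of $A$ can be written down at once, and it displays the projective resolutions of the simple modules. These resolutions show that $B$ is Iwanaga--Gorenstein. They also show that tensoring with $eA(1-e)$ defines a functor from $\cC_Q$ to the singularity category of $B$, and that this functor is an equivalence. Thus the Calabi--Yau property and the cluster-tilting object need no separate proof: they are inherited from $\cC_Q$. Finally, the simple $B$-modules become shifts of projective $\KK Q$-modules under the equivalence. They are therefore rigid, which excludes $2$-cycles between mutable and frozen vertices (Lemma~\ref{l:two-cycles}).

Several ingredients have antecedents. The resolution \eqref{eq:res} and its functorial form are cases of complexes in \cite[\S4]{P} and Amiot--Reiten--Todorov \cite[\S2.2]{ART}, and the paths that can be non-zero in $A$ are analysed in \cite[\S5]{P}. We prove what we need about them from the definition. Constructing a functor out of a cluster category from a bimodule is the method of \cite{KR,ART} and of Amiot--Iyama--Reiten \cite{AIR}, which are the closest models for Section~\ref{s:stable}. In those papers the target is first assumed or proved to have a cluster-tilting object, a step that we avoid. Other borrowed arguments are credited where they occur.

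Section~\ref{s:background} states the general results that we quote. We find the basis and resolutions in Section~\ref{s:basis} and apply them to $B$ in Section~\ref{s:boundary}. Parts \ref{m:fcc} and \ref{m:stable} of Theorem~\ref{t:main} are proved in Section~\ref{s:stable}, and parts \ref{m:vars} and \ref{m:seeds} in Section~\ref{s:mutation}. The passage from Theorem~\ref{t:main} to ordinary principal coefficients in \cite[\S7]{P} is unaffected. The results of \cite{P} on quivers with oriented cycles are neither used nor reproved.

Throughout, $\KK$ is an algebraically closed field and $\Kd=\Hom_\KK(-,\KK)$. Modules are finite-dimensional left modules unless stated otherwise, and cluster-tilting objects are basic. A path $p$ runs from $tp$ to $hp$, and both paths and maps compose from right to left. We fix $Q$ and write $H=\KK Q$. Unadorned tensor products are over the subalgebra $\KK^{Q_0}$ of $H$ spanned by the vertex idempotents.

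\section{Cluster categories and singularity categories}
\label{s:background}

We begin with the facts that we need about $\cC_Q=\Db(H)/\tau^{-1}[1]$.

\begin{thm}
\label{t:CQ}
\leavevmode
\begin{enumerate}
\item\label{CQ:basic} \textup{\cite{BMRRT,K}} The category $\cC_Q$ is a Hom-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated category, and the projection $\pi\colon\Db(H)\to\cC_Q$ is a triangle functor. The object $H$ is cluster-tilting, $\pi$ induces $\End_H(H)\cong\End_{\cC_Q}(H)$, and every object is the cone of a map in $\add H$. Every indecomposable rigid object is a summand of a cluster-tilting object, and any two cluster-tilting objects are linked by mutations.
\item\label{CQ:bij} \textup{\cite[Thm.~A.1]{BMRT}, \cite{CK}} There is a bijection $\chi$, with $\chi(He_i)=x_i$, from the isomorphism classes of indecomposable rigid objects of $\cC_Q$ to the cluster variables of the cluster algebra of $Q$ without frozen variables. It takes cluster-tilting objects, with their quivers, to seeds, compatibly with mutation. In particular, these quivers have no loops or $2$-cycles.
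\end{enumerate}
\end{thm}

A finite-dimensional algebra $B$ is \emph{Iwanaga--Gorenstein} if it has finite injective dimension as a left and as a right module. For such an algebra, put
\[
\GP(B)=\{X:\Ext^n_B(X,B)=0\text{ for all }n>0\},\qquad \Dsg(B)=\Db(B)/\per B.
\]

\begin{thm}[{Buchweitz \cite{Bu}; see also \cite[\S2]{Ch}}]
\label{t:buchweitz}
If $B$ is Iwanaga--Gorenstein, then $\GP(B)$ is a Frobenius category with projective objects $\add B$, and the natural functor $\underline{\GP}(B)\to\Dsg(B)$ is a triangle equivalence. A homomorphism from $X\in\GP(B)$ to any $B$-module is zero in $\Dsg(B)$ if and only if it factors through a projective module.
\end{thm}

Let $V$ be the span of the arrows of $Q$, and let $V^*$ have basis $a^*=e_{ta}a^*e_{ha}$ for $a\in Q_1$. The bimodule $H$ has the standard projective resolution
\begin{equation}
\label{eq:standard}
H\otimes V\otimes H\to H\otimes H,\qquad 1\otimes a\otimes 1\mapsto a\otimes1-1\otimes a.
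\end{equation}
Dualising, we see that $\RHom_{H^{\mathrm e}}(H,H^{\mathrm e})[2]$, which induces the functor $\tau^{-1}[1]$, is represented by the complex
\[
\Theta=(H\otimes H\to H\otimes V^*\otimes H),\qquad 1\otimes1\mapsto\sum_{a\in Q_1}(a\otimes a^*\otimes1-1\otimes a^*\otimes a),
\]
in degrees $-2$ and $-1$. Keller's construction of the triangulated structure on $\cC_Q$ comes with a universal property, which we use in the following form. It asserts only the existence of a functor.

\begin{prop}[{\cite[\S9]{K}, in the form of \cite[\S1.3]{AIR}}]
\label{p:universal}
Let $B$ be Iwanaga--Gorenstein and let $L$ be a $B$-$H$-bimodule. Suppose there is a morphism $L\to L\otimes_H\Theta$ in the derived category of $B$-$H$-bimodules whose cone is perfect over $B$. Then there is a triangle functor $\Phi\colon\cC_Q\to\Dsg(B)$ with $\Phi\pi\cong L\otimes^{\mathbf L}_H-$.
\end{prop}

Lastly we recall mutation. For a cluster-tilting object $R$ of a Frobenius category, let $Q_R$ be the quiver of $\End(R)^{\op}$, with the vertices of the projective summands frozen and the arrows between frozen vertices deleted.

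\begin{thm}
\label{t:mutation}
Let $\cE$ be a Hom-finite, Krull--Schmidt, stably $2$-Calabi--Yau Frobenius category with a cluster-tilting object $T$.
\begin{enumerate}
\item\label{mut:exchange} \textup{\cite{IY}, \cite[\S II.1]{BIRS}} Let $X$ be a non-projective indecomposable summand of a cluster-tilting object $R$. There is a unique indecomposable $Y\not\cong X$ such that $\mu_XR=R/X\oplus Y$ is cluster-tilting, and there are non-split exact sequences
\begin{equation}
\label{eq:exchange}
0\to Y\to E\to X\to0,\qquad 0\to X\to E'\to Y\to0
\end{equation}
whose maps are minimal $\add(R/X)$-approximations.
\item\label{mut:quiver} \textup{\cite[Thm.~II.1.6]{BIRS}} If none of the quivers $Q_R$ has a loop or a $2$-cycle, then $Q_{\mu_XR}$ is always the Fomin--Zelevinsky mutation of $Q_R$ at $X$.
\item\label{mut:char} \textup{\cite[Thm.~3.3]{FK}} The Fu--Keller cluster character $\varphi$ of $T$ takes values in a Laurent polynomial ring, and sends the indecomposable summands of $T$ to the variables. It satisfies $\varphi(X\oplus Y)=\varphi(X)\varphi(Y)$. For any non-split sequences \eqref{eq:exchange} with $\dim\Ext^1(X,Y)=1$, it satisfies $\varphi(X)\varphi(Y)=\varphi(E)+\varphi(E')$.
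\end{enumerate}
\end{thm}

If $Q_R$ has no loop at $X$, then $E\to X$ and $X\to E'$ are minimal almost split maps in $\add R$. In that case $\Ext^1(X,Y)\cong\End(X)/\rad\End(X)=\KK$, and the multiplicities of the indecomposable summands of $E$ and of $E'$ count the arrows of $Q_R$ leaving and entering $X$, respectively.

\section{A basis of paths}
\label{s:basis}

In this section we recall Pressland's algebra, find a basis for it, and resolve its simple modules.

\begin{defn}[{\cite[\S3, \S5]{P}}]
\label{d:A}
The quiver $\tQ$ is obtained from $Q$ by adding vertices $i^+$ and $i^-$ and arrows
\[
\alpha_i\colon i\to i^+,\qquad \beta_i\colon i^-\to i,\qquad \delta_i\colon i^+\to i^-,\qquad \delta_a\colon(ha)^+\to(ta)^-
\]
for all $i\in Q_0$ and $a\in Q_1$. Write $\alpha=\sum\alpha_i$, $\beta=\sum\beta_i$ and $\delta=\sum\delta_i$, with sums over $Q_0$. Let $A=A_Q$ be the quotient of $\KK\tQ$ by the relations
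\begin{equation}
\label{eq:rels}
\beta\delta_a\alpha=0,\qquad \beta\delta_i=\sum_{ha=i}a\beta\delta_a,\qquad \delta_i\alpha=\sum_{tb=i}\delta_b\alpha b,
\end{equation}
where $i\in Q_0$, and the letters $a$ and $b$ always denote arrows of $Q$. Put
\[
e=\sum_{i\in Q_0}(e_i^++e_i^-),\qquad B=eAe,\qquad \cE_Q=\GP(B).
\]
\end{defn}

Two properties are visible in the relations. First, $A/AeA=H$. Second, reversing all arrows, while exchanging $i^+$ with $i^-$ and $\alpha$ with $\beta$, gives an isomorphism $A_Q^{\op}\cong A_{Q^{\op}}$ preserving $e$. We refer to this as \emph{symmetry}.

\begin{lem}
\label{l:basis}
The algebra $A$ has a basis consisting of the $e_i^\pm$, the $\delta_i$, the $\delta_a$, and all paths
\[
upv\qquad\text{with $p$ a possibly trivial path in $Q$,}\quad u\in\{1,\alpha,\delta_b\alpha\},\quad v\in\{1,\beta,\beta\delta_a\}.
\]
\end{lem}
\begin{proof}
Read \eqref{eq:rels} from left to right as rewriting rules. Each rule either kills a path or lowers its number of arrows $\delta_i$ with $i\in Q_0$. By Bergman's diamond lemma \cite[Thm.~1.2]{Be}, the paths containing no left-hand side form a basis, provided that the two ways of rewriting each overlap of left-hand sides lead to a common result. The only overlaps are the paths $\beta\delta_i\alpha$. These become $\sum a\beta\delta_a\alpha$ or $\sum\beta\delta_b\alpha b$, and in both cases then $0$.

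It remains to list the paths containing no left-hand side. An arrow $\delta_i$ can only be preceded by $\alpha_i$ and followed by $\beta_i$, so it must occur alone. Since $\beta\delta_a\alpha$ is also excluded, a path that leaves $Q$ never returns. This gives the stated list.
\end{proof}

As $Q$ is acyclic, $A$ is finite-dimensional. The relations are homogeneous when the $\delta_i$ have degree $2$ and all other arrows degree $1$, so all sufficiently long paths vanish in $A$. Hence $\tQ$ is the Gabriel quiver of $A$, and completing the path algebra, as is done in \cite{P}, gives the same algebra $A$.

Fix $i\in Q_0$. For the rest of this section, $a$ ranges over the arrows of $Q$ with head $i$, and $b$ over those with tail $i$. Let $N_j$ be the set of basis paths starting at a vertex $j$ of $\tQ$. Sorting paths by how they begin gives
\begin{align}
N_{i^-}&=\{e_i^-\}\sqcup N_i\beta,\label{eq:Nminus}\\
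N_{i^+}&=U\sqcup\{\delta_i\}\sqcup\bigsqcup_aN_{ta}\beta\delta_a,\qquad\text{where }U=\{e_i^+\}\sqcup\{\delta_a:ha=i\},\label{eq:Nplus}\\
N_i&=\{e_i\}\sqcup U\alpha\sqcup\bigsqcup_bN_{hb}\,b.\label{eq:Nzero}
\end{align}
Write $S_i$ and $S_i^\pm$ for the simple $A$-modules. By \eqref{eq:Nminus} and \eqref{eq:Nplus}, right multiplication by $\beta$ and by the $\delta_a$ gives exact sequences
\begin{equation}
\label{eq:frozen}
0\to Ae_i\to Ae_i^-\to S_i^-\to0,\qquad
0\to\bigoplus_aAe_{ta}^-\to\rad Ae_i^+\to S_i^-\to0,
\end{equation}
the last term of the second being spanned by $\delta_i$. In particular, $S_i^+$ and $S_i^-$ have projective dimension at most $2$.

\begin{lem}
\label{l:res}
The module $S_i$ has the projective resolution
\begin{equation}
\label{eq:res}
0\to Ae_i\xrightarrow{d_3}Ae_i^-\oplus\bigoplus_aAe_{ta}\xrightarrow{d_2}Ae_i^+\oplus\bigoplus_bAe_{hb}\xrightarrow{d_1}Ae_i,
\end{equation}
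in which the maps multiply row vectors on the right by the block matrices
\[
d_3=\begin{pmatrix}\beta&a\end{pmatrix},\qquad
d_2=\begin{pmatrix}\delta_i&-\delta_b\alpha\\-\beta\delta_a&0\end{pmatrix},\qquad
d_1=\begin{pmatrix}\alpha\\b\end{pmatrix}.
\]
Moreover, $\Ext^n_A(S_i,A)=0$ for $n\ne3$, and $\Ext^n_A(S_i,Ae)=0$ for all $n$.
\end{lem}
\begin{proof}
The relations \eqref{eq:rels} say that the products of consecutive matrices vanish. By \eqref{eq:Nminus}, the map $d_3$ is injective, and the vectors $(\lambda e_i^-,(y_a))$ with $\lambda\in\KK$ form a complement to its image. The image of such a vector under $d_2$ has first component $\lambda\delta_i-\sum y_a\beta\delta_a$. So by \eqref{eq:Nplus}, the map $d_2$ is injective on this complement, and $\KK U\oplus\bigoplus Ae_{hb}$ is a complement to the image of $d_2$. By \eqref{eq:Nzero}, the map $d_1$ sends the latter complement bijectively to $\rad Ae_i$. This proves the first claim.

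Applying $\Hom_A(-,A)$ gives the complex of right modules in which the same matrices multiply column vectors on the left. Under symmetry this is \eqref{eq:res} for $Q^{\op}$. Its only cohomology is therefore the simple right module at $i$, in degree $3$, and this module is annihilated by $e$.
\end{proof}

\section{The boundary algebra}
\label{s:boundary}

We now pass from $A$ to $B$ using the exact functor $M\mapsto eM$. Put $T=eA$. This is the direct sum of the $B$-modules $T_i=eAe_i$ and $P_i^\pm=Be_i^\pm$. The simple $B$-modules are the $eS_i^\pm$, which we again denote by $S_i^\pm$. The comparison of injective resolutions in the next proof goes back to Auslander--Platzeck--Todorov \cite{APT}.

\begin{prop}
\label{p:B}
The algebra $B$ has injective dimension at most $2$ on both sides. The module $T$ lies in $\GP(B)$ and is rigid. Right multiplication gives isomorphisms $A\cong\End_B(T)^{\op}$ and $H\cong\underline{\End}_B(T)^{\op}$.
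\end{prop}
\begin{proof}
The $A$-module $I=\Kd(eA)$ is the sum of the injective hulls of the $S_i^\pm$. The $B$-module $eI=\Kd B$ is injective, and
\[
\Hom_A(M,I)=\Kd(eM)=\Hom_B(eM,eI)
\]
for every $A$-module $M$. By the vanishing in Lemma~\ref{l:res}, all terms of the minimal injective resolution of $Ae$ lie in $\add I$, as do the terms in degrees $0$, $1$ and $2$ of that of $A$. Multiplying these resolutions by $e$, we obtain
\begin{align*}
\Ext^n_A(M,Ae)&\cong\Ext^n_B(eM,B)\quad\text{for all $n$},\\
\Ext^n_A(M,A)&\cong\Ext^n_B(eM,T)\quad\text{for $n=0,1$}.
\end{align*}
Taking $M=S_i^\pm$, which has projective dimension at most $2$, gives $\Ext^3_B(S_i^\pm,B)=0$. This bounds the injective dimension of $B$ on the left, and symmetry does so on the right. Taking $M=A$ shows that $T\in\GP(B)$, that $\Ext^1_B(T,T)=0$ and that $A\cong\End_B(T)^{\op}$. Under this isomorphism $e$ is the projection onto the summand $B$ of $T$, so $\underline{\End}_B(T)^{\op}\cong A/AeA=H$.
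\end{proof}

Thus $\cE_Q$ is a Frobenius category, and we identify its stable category with $\Dsg(B)$ by Theorem~\ref{t:buchweitz}. Multiplying \eqref{eq:frozen} by $e$ gives isomorphisms
\begin{equation}
\label{eq:simples}
S_i^-\cong T_i[1],\qquad S_i^+\cong(\rad P_i^+)[1]\cong S_i^-[1]\cong T_i[2]\qquad\text{in }\Dsg(B).
\end{equation}
These will be used twice: to see that the $T_i$ generate $\Dsg(B)$, and to see that the simple modules are rigid there.

\section{The stable category}
\label{s:stable}

Let $L=eA(1-e)=\bigoplus_iT_i$. Right multiplication by paths of $Q$ makes $L$ a $B$-$H$-bimodule. To apply Proposition~\ref{p:universal} to it, we write \eqref{eq:res} with an arbitrary $H$-module in place of $S_i$.

\begin{lem}
\label{l:bimodule}
There is a morphism $L\to L\otimes_H\Theta$ in the derived category of $B$-$H$-bimodules whose cone is perfect over $B$.
\end{lem}
\begin{proof}
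Let $P^\pm=\bigoplus_iP_i^\pm$, on which $e_i\in\KK^{Q_0}$ acts on the right as $e_i^\pm$. For an $H$-module $M$, let $C(M)$ be the sequence of $B$-modules
\[
L\otimes M\xrightarrow{d_3}\bigl(P^-\oplus(L\otimes V^*)\bigr)\otimes M\xrightarrow{d_2}\bigl(P^+\oplus(L\otimes V)\bigr)\otimes M\xrightarrow{d_1}L\otimes M
\]
in degrees $-3$ to $0$, where, for $x\in L$, $y\in P^-$, $z\in P^+$ and with sums over all $a\in Q_1$,
\begin{align*}
d_3(x\otimes m)&=x\beta\otimes m+\textstyle\sum(xa\otimes a^*\otimes m-x\otimes a^*\otimes am),\\
d_2(y\otimes m)&=y\delta\otimes m-\textstyle\sum(y\delta_a\otimes am+y\delta_a\alpha\otimes a\otimes m),\\
d_2(x\otimes a^*\otimes m)&=-x\beta\delta_a\otimes m,\\
d_1(z\otimes m)&=z\alpha\otimes m,\\
d_1(x\otimes a\otimes m)&=xa\otimes m-x\otimes am.
\end{align*}
This is a complex: in $d_2d_3$ and $d_1d_2$ the terms containing $am$ cancel in pairs, and the rest vanishes by \eqref{eq:rels}. The complex $C(S_i)$ is \eqref{eq:res} multiplied by $e$, so it is acyclic, since $eS_i=0$. As $C$ is an exact functor, $C(M)$ is acyclic for all $M$, by induction on length. In particular, $C=C(H)$ is an acyclic complex of $B$-$H$-bimodules.

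By \eqref{eq:standard}, the subcomplex $C'=(L\otimes V\otimes H\to L\otimes H)$ of $C$ is a resolution of $L$. Hence $C/C'\cong L[1]$ in the derived category. In turn, $C/C'$ has the subcomplex $C''=(P^-\otimes H\to P^+\otimes H)$, which is perfect over $B$. The remaining quotient is $L\otimes H\to L\otimes V^*\otimes H$ in degrees $-3$ and $-2$, which is isomorphic to $L\otimes_H\Theta[1]$. Shifting the quotient map by $[-1]$ gives a morphism $L\to L\otimes_H\Theta$ with cone $C''$.
\end{proof}

The next argument is a variant of \cite[Lem.~4.5]{KR}, in which the image of $H$ only needs to be rigid and to generate.

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{m:stable}]
By Lemma~\ref{l:bimodule} and Proposition~\ref{p:universal}, the bimodule $L$ induces a triangle functor $\Phi\colon\cC_Q\to\Dsg(B)$ with $\Phi(He_i)=T_i$. Since $L\cong T$ in $\Dsg(B)$, Proposition~\ref{p:B} shows that $\Phi H=L$ is rigid and that $\Phi$ is fully faithful on $\add H$.

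Let $Y\in\cC_Q$, and choose a triangle $H_1\to H_0\to Y\to H_1[1]$ with $H_0,H_1\in\add H$. As $H$ and $L$ are rigid, we have exact sequences
\begin{gather*}
\Hom(H,H_1)\to\Hom(H,H_0)\to\Hom(H,Y)\to0,\\
\Hom(L,\Phi H_1)\to\Hom(L,\Phi H_0)\to\Hom(L,\Phi Y)\to0.
\end{gather*}
The functor $\Phi$ maps the first to the second, bijectively on the first two terms and hence on the third. Now the objects $X$ such that $\Phi$ is bijective on $\Hom(X,Y)$ for all $Y$ form a thick subcategory of $\cC_Q$. It contains $H$, so it is all of $\cC_Q$, and $\Phi$ is fully faithful.

The essential image of $\Phi$ is therefore a triangulated subcategory of $\Dsg(B)$. By \eqref{eq:simples} it contains every simple $B$-module, so it is all of $\Dsg(B)$.
\end{proof}

The bound on global dimension follows by the usual argument for Auslander algebras (cf.\ Iyama \cite{I}).

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{m:fcc}]
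The Frobenius category $\cE_Q$ consists of finite-dimensional modules and is closed under summands, so it is Hom-finite and Krull--Schmidt. By \ref{m:stable} it is stably $2$-Calabi--Yau. Its cluster-tilting objects correspond to those of $\cC_Q$ by deleting the summand $B$, and $T=L\oplus B$ is the one corresponding to $H$.

If $f$ is a map in $\cE_Q$, then $\Ext^n_B(\ker f,B)\cong\Ext^{n+2}_B(\operatorname{coker}f,B)=0$ for $n>0$, by Proposition~\ref{p:B}. So $\cE_Q$ is closed under kernels. Let $R$ be cluster-tilting and write $F=\Hom_B(R,-)$. Every $\End_B(R)^{\op}$-module is the cokernel of $Ff$ for some $f\colon R_1\to R_0$ in $\add R$. Choose a right $\add R$-approximation $R_2\to\ker f$, which is surjective because $B\in\add R$. Its kernel $R_3$ lies in $\cE_Q$. Since $FR_2\to F(\ker f)$ is surjective and $R$ is rigid, $\Ext^1_B(R,R_3)=0$, and so $R_3\in\add R$. Hence
\[
0\to FR_3\to FR_2\to FR_1\to FR_0
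\]
is a projective resolution of the given module.
\end{proof}

\section{Mutation and seeds}
\label{s:mutation}

The quiver $Q_R$ contains arrows between mutable and frozen vertices, and these are lost on passing to the stable endomorphism algebra. The following lemma detects them in $\Dsg(B)$ by means of the simple modules. Its use of Serre duality to play the two sequences against each other is modelled on Caldero--Keller's proof of their multiplication formula \cite[\S3]{CK}, and its conclusion is akin to the sign-coherence of indices proved by Dehy--Keller \cite{DK}.

\begin{lem}
\label{l:two-cycles}
Let $X,Y\in\cE_Q$ be indecomposable and non-projective with $\dim\Ext^1_B(X,Y)=1$, and let $E$ and $E'$ be the middle terms of non-split sequences \eqref{eq:exchange}. Then no indecomposable projective module $P$ is a summand of both $E$ and $E'$.
\end{lem}
\begin{proof}
Suppose that $P$ is a summand of both, and let $S$ be its simple top. Let $\xi\colon X\to Y[1]$ and $\xi'\colon Y\to X[1]$ be the classes of the two sequences in $\Dsg(B)$.

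Neither $X$ nor $Y$ maps onto $P$, since such a map would split. So the surjection $E\to P\to S$ vanishes on $Y$, and the induced surjection $u\colon X\to S$ does not lift to $P$. Then $u$ does not factor through any projective module, and $u\ne0$ in $\Dsg(B)$ by Theorem~\ref{t:buchweitz}. On the other hand, the composite of $u$ with $E\to X$ factors through $P$, so it is zero in $\Dsg(B)$. Hence $u$ factors through $\xi$. Arguing in the same way with $E'$, we find morphisms
\[
v\colon Y[1]\to S,\qquad v'\colon X[1]\to S\qquad\text{with}\qquad v\xi\ne0,\quad v'\xi'\ne0.
\]

By the $2$-Calabi--Yau property there is $w\colon S\to X[2]$ with $wv\xi\ne0$. Then $wv$ spans the one-dimensional space $\Hom(Y[1],X[2])$, so $\xi'[1]$ is a scalar multiple of $wv$. It follows that $(v'\xi')[1]$ factors through the morphism $v'[1]\,w\colon S\to S[1]$. But $S$ is a shift of a summand of $T$ by \eqref{eq:simples}, so $\Hom(S,S[1])=0$. This contradicts $v'\xi'\ne0$.
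\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{m:vars}--\ref{m:seeds}]
Let $R\in\cE_Q$ be cluster-tilting. The full subquiver of $Q_R$ on the mutable vertices is the quiver of the corresponding object of $\cC_Q$, so it has no loops or $2$-cycles by Theorem~\ref{t:CQ}\ref{CQ:bij}. By Lemma~\ref{l:two-cycles} and the observation after Theorem~\ref{t:mutation}, there is no $2$-cycle between a mutable and a frozen vertex either. Thus Theorem~\ref{t:mutation}\ref{mut:quiver} applies.

The rest is the usual induction along mutations, as in \cite{CK,FK}. Let $\varphi$ be the cluster character of $T$, with $\varphi(T_i)=x_i$ and $\varphi(P_i^\pm)=x_i^\pm$. Let $s(R)$ be the quiver $Q_R$ with each vertex $X$ labelled by $\varphi(X)$. Since $\End_B(T)^{\op}\cong A$ has quiver $\tQ$, the labelled quiver $s(T)$ is the initial seed of $\tA_Q$. If $s(R)$ is a seed, then $s(\mu_XR)$ is its mutation at $X$. Indeed, the quivers agree by Theorem~\ref{t:mutation}\ref{mut:quiver}, and the identity
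\[
\varphi(X)\varphi(Y)=\varphi(E)+\varphi(E')
\]
from Theorem~\ref{t:mutation}\ref{mut:char} is the exchange relation. By Theorem~\ref{t:CQ}\ref{CQ:basic}, every cluster-tilting object is reached from $T$ by mutations, and every indecomposable rigid object is a summand of one. So $s$ maps the cluster-tilting objects onto the seeds, commuting with mutation and preserving quivers, and $\varphi$ maps the indecomposable rigid objects onto the cluster variables.

It remains to prove injectivity. Setting all $x_i^\pm$ equal to $1$ turns the exchange relations of $\tA_Q$ into those without frozen variables. By the same induction, it therefore sends $\varphi(X)$ to the cluster variable $\chi(\Phi^{-1}X)$ of Theorem~\ref{t:CQ}\ref{CQ:bij} whenever $X$ is indecomposable, rigid and non-projective. These values are pairwise distinct and different from $1$. The indecomposable projectives have the distinct characters $x_i^\pm$, which specialise to $1$. Hence $\varphi$ is injective on isomorphism classes of indecomposable rigid objects, and so $s$ is injective as well.
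\end{proof}

\begin{eg}
Let $Q$ have a single arrow $a\colon1\to2$. By Lemma~\ref{l:basis}, the modules $T_1$ and $T_2$ have bases $\{\alpha_1,\alpha_2a,\delta_a\alpha_2a\}$ and $\{\alpha_2,\delta_a\alpha_2\}$. Multiplying \eqref{eq:res} for $i=2$ by $e$ gives the exact sequence
\[
0\to T_2\to P_2^-\oplus T_1\to P_2^+\to T_2\to0,
\]
with terms of dimensions $2$, $6$, $6$ and $2$. It is the splice of the two sequences \eqref{eq:exchange} for $X=T_2$, with $Y$ the image of the middle map. Thus $\varphi(Y)=(x_2^++x_1x_2^-)/x_2$, the variable produced by mutating the initial seed at $2$.
\end{eg}

\end{document}
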